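\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title[Localization in Large Spaces of Quasimodes]{A Short Proof of Partial Localization in Large Spaces of Quasimodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\em Abstract:} Brooks showed that on a compact hyperbolic surface, every sequence of $cr_j$-dimensional spaces of quasimodes, with spectral parameters $r_j+O(1)$ tending to infinity, contains vectors whose microlocal lifts retain positive mass on a set of codimension $1$. We give a short proof, which applies the pigeonhole principle to averages of the lifts over thin tubes. It needs no spherical kernels and no oscillatory integral estimates, and it locates the mass on a single geodesic segment.
\medskip

\section{Introduction}

According to the Quantum Unique Ergodicity (QUE) Conjecture of Rudnick and Sarnak \cite{RS}, high-energy Laplace eigenfunctions on a compact negatively curved manifold should equidistribute. One way to test the role of multiplicities in this problem is to treat a short spectral window as though it were a single eigenspace, and to ask how large a subspace of it can be before some of its vectors are forced to localize.

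Let $M=\Gamma\backslash\mathbb{H}$ be a compact hyperbolic surface and $X=\Gamma\backslash SL(2,\mathbb{R})=S^*M$, each with its uniform probability measure. An eigenfunction with $\Delta\phi=-(\frac14+s^2)\phi$ has {\bf spectral parameter} $s$. Our quasimodes are the elements of $S_C(r)$, the span of the eigenfunctions with $s\in[r-C,r+C]$. Each $\psi\in S_C(r)$ determines a function $\Psi$ on $X$, whose definition we recall in section~\ref{lifts}, and the measure $|\Psi|^2dx$ is its {\bf microlocal lift}.

Brooks and Lindenstrauss \cite{BL} proved QUE on compact congruence surfaces for joint quasimodes of the Laplacian and one Hecke operator. Brooks \cite{Brooks} pointed out that such quasimodes can fill spaces of dimension $o(r)$ with arbitrarily slow decay, and proved that dimension $cr$ always permits localization on a set of codimension $1$. We prove his theorem in the following slightly stronger form.

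\begin{Theorem}\label{main}
Fix $c,C>0$. Let $r_j\to\infty$, and let $\mathcal{S}_j\subset S_C(r_j)$ be any subspaces with $\dim\mathcal{S}_j\geq cr_j$. Then there are unit vectors $\psi_j\in\mathcal{S}_j$ such that every weak-* limit point $\mu$ of the measures $|\Psi_j|^2dx$ satisfies
$$\mu(\gamma)\geq\kappa c$$
for some geodesic segment $\gamma\subset X$, where $\kappa>0$ depends only on $M$ and $C$. In particular, $\mu$ gives positive measure to a subset of $X$ of codimension $1$.
\end{Theorem}

The codimension $1$ set in \cite{Brooks} is the union in $X$ of all short geodesic segments through one point of $M$; our $\gamma$ is one segment of such a union.

Brooks chooses $\psi_j$ to be large at a point of $M$. He then builds a spherical kernel by the Selberg/Harish-Chandra transform, shows by Helgason's Fourier inversion and non-stationary phase that its lift concentrates near the radial vectors, and correlates that lift with $\Psi_j$. Galkowski \cite{Gal} later used semiclassical analysis to pass from large values to mass on the radial vectors on any compact manifold, under a hypothesis corresponding to windows of width $o(1)$. Quasimodes that localize on closed geodesics are constructed in \cite{BrooksLog, EN, ES}, but they are not required to lie in a prescribed subspace.

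Our idea is to make an {\em average} of $\Psi_j$ large, in place of a value of $\psi_j$. In the $L^2$ sense, and up to a known phase, every lift is nearly constant along tubes in $X$ of small fixed length and width about $r^{-1/2}$ (section~\ref{invariance}). Averaging over these tubes therefore retains half of its norm. In a space of dimension $cr$, some unit vector must then have an average of size $\gtrsim\sqrt{cr}$ over some tube. That tube has volume $\asymp r^{-1}$, so it carries mass $\gtrsim c$.

The lift goes back to Zelditch \cite{Z}, Wolpert \cite{W} and Lindenstrauss \cite{Lin}. The device for turning dimension into a large value comes from Sarnak's letter \cite{Sarnak}; both it and the final passage to the limit are used in \cite{Brooks}. That microlocal lifts are approximate eigenvectors of the Lie algebra is also a known principle: see Nelson \cite[\S4]{NelsonQV}, and \cite{NV, NelsonU} for the general theory of localized vectors. Lemma~\ref{almost invariant} is an elementary instance of it, which we prove directly. The tubes have the familiar shape of Gaussian beams, as in \cite{Sogge}. Our contribution is to apply Sarnak's device after averaging over them.

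\section{The Microlocal Lift}\label{lifts}

\subsection{Raising and Lowering Operators}
An element $Y$ of $\mathfrak{sl}(2,\mathbb{R})$ acts on $C^\infty(X)$ by $Yf(x)=\frac{d}{d\sigma}f(x\exp\sigma Y)|_{\sigma=0}$. We use the basis
$$H=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad V=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad W=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
in which $H$ generates the geodesic flow and $W$ generates $K=SO(2)$. The raising and lowering operators are\footnote{The factor $\frac12$ in $H$ and $V$ is not displayed in \cite{Brooks}. It is the normalization under which the $\phi_{2n}$ are unit vectors, as they are taken to be there.} $E^\pm=H\pm iV$.

The only representation theory we need is the standard material that enters the definition of the lift (see e.g. \cite[Chapter 2]{Bump}). Fix an orthonormal basis of $L^2(M)$ consisting of eigenfunctions. Under right translation, its members $\phi$ generate pairwise orthogonal closed invariant subspaces $\mathcal{V}_\phi\subset L^2(X)$. If $\phi$ has real spectral parameter $s$, then $\mathcal{V}_\phi$ has an orthonormal basis of smooth functions $\{\phi_{2n}\}_{n\in\mathbb{Z}}$, with $\phi_0=\phi$ and
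\begin{equation}\label{ladder}
E^\pm\phi_{2n}=\left(is+\tfrac12\pm n\right)\phi_{2n\pm2},\qquad W\phi_{2n}=2in\,\phi_{2n}.
\end{equation}

\subsection{Definition of the Lift}
Let $r>\max(C,1)$ and $L=\lfloor\sqrt r\rfloor$. Extend the maps $\phi\mapsto\phi_{2n}$ linearly to $\psi\in S_C(r)$, and put, as in \cite{Brooks},
\begin{equation}\label{lift}
\Psi=\sqrt{\frac{3L}{2L^2+1}}\sum_{|n|\leq L}\left(1-\frac{|n|}{L}\right)\psi_{2n}.
\end{equation}
The squares of the coefficients sum to $1$, so $\psi\mapsto\Psi$ is a linear isometry from $S_C(r)$ into $L^2(X)$.

\section{Almost Invariance along Tubes}\label{invariance}

For $\delta>0$, consider the box
$$B_r=\left\{Y=tH+uV+\theta W:\ |t|\leq\delta,\ \ |u|,|\theta|\leq\delta r^{-1/2}\right\}.$$
Its volume with respect to $dY=dt\,du\,d\theta$ is $|B_r|=8\delta^3/r$.

\begin{Lemma}\label{almost invariant}
If $\delta$ is small enough and $r$ is large enough, both in terms of $C$ alone, then for all $\psi\in S_C(r)$ and all $Y=tH+uV+\theta W\in B_r$,
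$$\left\|e^{-irt}\,\Psi(\,\cdot\,\exp Y)-\Psi\right\|_2\leq\tfrac12\|\psi\|_2.$$
\end{Lemma}

{\em Proof:} The spaces $\mathcal{V}_\phi$ are invariant and pairwise orthogonal, so we may assume that $\psi=\phi$ is a single basis eigenfunction, with $|s-r|\leq C$. Implied constants will depend only on $C$.

We first round off the corners of the coefficients in (\ref{lift}). Fix a smooth function $\beta$, compactly supported in $(-1,1)$, that is within $\frac1{20}$ of $\sqrt{3/2}\,(1-|y|)$ at every $y\in[-1,1]$. Set
$$F=\sum_n b_n\phi_{2n},\qquad b_n=L^{-1/2}\beta(n/L).$$
Then $\|\Psi-F\|_2\leq\frac{\sqrt2}{20}+o(1)\leq\frac18$ for large $r$. Moreover $b_n=O(L^{-1/2})$, and Taylor's theorem gives
$$b_{n-1}-b_{n+1}=O(L^{-3/2}),\qquad b_{n-1}+b_{n+1}=2b_n+O(L^{-5/2}).$$

Now apply (\ref{ladder}), with $2H=E^++E^-$ and $2iV=E^+-E^-$. The coefficients below vanish for $|n|>L$. For $|n|\leq L$, since $s=r+O(1)$ and $r=O(L^2)$, they are
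\begin{align*}
\langle 2HF,\phi_{2n}\rangle&=(is-\tfrac12)(b_{n-1}+b_{n+1})+n(b_{n-1}-b_{n+1})\\
&=2irb_n+O(L^{-1/2}),\\
\langle 2iVF,\phi_{2n}\rangle&=(is-\tfrac12)(b_{n-1}-b_{n+1})+n(b_{n-1}+b_{n+1})=O(L^{1/2}),\\
\langle WF,\phi_{2n}\rangle&=2inb_n=O(L^{1/2}).
\end{align*}
Summing squares over $|n|\leq L$ yields
$$\|(H-ir)F\|_2=O(1),\qquad \|VF\|_2+\|WF\|_2=O(\sqrt r).$$
Hence $\|(Y-irt)F\|_2=O(\delta)$ for $Y\in B_r$, and we take $\delta$ small enough that this norm is at most $\frac14$.

The $\sigma$-derivative of $e^{-irt\sigma}F(\,\cdot\,\exp\sigma Y)$ is a right translate of $(Y-irt)F$ times a unimodular constant. Integrating over $0\leq\sigma\leq1$ therefore gives
$$\left\|e^{-irt}F(\,\cdot\,\exp Y)-F\right\|_2\leq\|(Y-irt)F\|_2\leq\tfrac14.$$
Replacing $F$ by $\Psi$ on the left costs at most $2\|\Psi-F\|_2\leq\frac14$. $\Box$

\section{Proof of Theorem~\ref{main}}

The exponential map is a local diffeomorphism at $0$, and $X$ is compact. So on some fixed neighborhood of $0$, all of the maps $Y\mapsto x\exp Y$, for $x\in X$, are injective and have Jacobian at least some $v=v(M)>0$. Fix $\delta=\delta(M,C)$ small enough that Lemma~\ref{almost invariant} applies and that this neighborhood contains $B_r$ for all $r\geq1$.

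Finitely many $j$ do not affect the limit points, so assume that $r=r_j$ is large. Define a linear map $T:\mathcal{S}_j\to C(X)$ by
$$T\psi(x)=\frac1{|B_r|}\int_{B_r}e^{-irt}\,\Psi(x\exp Y)\,dY.$$
Lemma~\ref{almost invariant} gives $\|T\psi-\Psi\|_2\leq\frac12\|\psi\|_2$, and so $\|T\psi\|_2\geq\frac12\|\psi\|_2$. If $e_1,\dots,e_d$ is an orthonormal basis of $\mathcal{S}_j$, the function $\sum_l|Te_l|^2$ thus has mean at least $d/4\geq cr/4$ on $X$. Choose $x_j\in X$ where it is largest, and let $\psi_j\in\mathcal{S}_j$ be the unit vector in the direction of $\sum_l\overline{Te_l(x_j)}\,e_l$. Then
$$|T\psi_j(x_j)|^2=\sum_{l=1}^d|Te_l(x_j)|^2\geq\frac{cr}{4}.$$
By Cauchy--Schwarz, the measure $\mu_j=|\Psi_j|^2dx$ satisfies
\begin{align}
\mu_j(x_j\exp B_r)&\geq v\int_{B_r}|\Psi_j(x_j\exp Y)|^2\,dY\nonumber\\
&\geq v\,|B_r|\,|T\psi_j(x_j)|^2\geq 2v\delta^3c.\label{tube}
\end{align}
Put $\kappa=2v\delta^3$.

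Let $\mu$ be a weak-* limit point of the $\mu_j$. Pass to a subsequence along which $\mu_j\to\mu$ and $x_j\to x\in X$, and set
$$\gamma=\{x\exp(tH):|t|\leq\delta\}.$$
Each closed neighborhood $U$ of $\gamma$ contains the tube $x_j\exp B_{r_j}$ for all large $j$, so (\ref{tube}) gives $\mu(U)\geq\limsup_j\mu_j(U)\geq\kappa c$. Shrinking $U$ to $\gamma$, we obtain $\mu(\gamma)\geq\kappa c$. Finally, $\gamma$ is contained in the codimension $1$ set $\{xk\exp(tH):k\in K,\ |t|\leq\delta\}$, the union of the geodesic segments through the base point of $x$. $\Box$

\end{document}
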